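\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\em Proof}\,:]}{\hfill{$\Box$}\endtrivlist}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\Lo{\mathbb{L}}\def\U{\mathbb{U}}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}

\title{The conformal structure of complete embedded maximal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a complete embedded maximal surface of finite topology in the Lorentz-Minkowski space, whose singularities are conelike points and lightlike folds, is proper and is conformally a compact bordered Riemann surface minus finitely many points. At each end its Weierstrass data are either meromorphic or asymptotic to those of the helicoid. It follows that the Lorentzian helicoid and Enneper's surface are the only properly embedded maximal surfaces whose singular set is a single fold. This answers a question of Fern\'andez and L\'opez.
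\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper deals with the global geometry of maximal surfaces in $\Lo^3=(\R^3,dx_1^2+dx_2^2-dx_3^2)$, that is, spacelike surfaces with zero mean curvature. Locally, such a surface is the graph of a solution of
\begin{equation}\label{eq:max}
\operatorname{div}\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}=0,\qquad |\nabla u|<1.
\end{equation}
Planes are the only examples with complete induced metric \cite{calabi}, so a global theory has to admit singularities. Two kinds of them allow a Schwarz reflection of the surface. At a {\em conelike singularity} a closed curve collapses to a point, and the surface is asymptotic there to half of a light cone. At a {\em fold} the surface ends along a lightlike curve. Folds are the nondegenerate curves along which a zero mean curvature surface passes from spacelike to timelike \cite{fluid}.\\

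Surfaces with finitely many conelike singularities and no folds are well understood. Fern\'andez, L\'opez and Souam \cite{fls} proved that the complete embedded ones are entire graphs, conformally equivalent to circular domains, and described their moduli space. Fern\'andez \cite{fer} then showed that each circular domain with $m+1$ boundary circles supports $2^m$ of them. Both works rest on one fact: the Weierstrass data are meromorphic on a compact Riemann surface.

This fact fails in the presence of folds, because a fold can turn infinitely many times. The basic example is the {\em Lorentzian helicoid}
$$(x,y)\longmapsto(\cosh y\cos x,\ \cosh y\sin x,\ x),\qquad y\geq0.$$
Another embedded surface bounded by one fold is the {\em Lorentzian Enneper surface}, which turns only a finite amount. Fern\'andez and L\'opez \cite{fl} characterized both among the properly embedded maximal surfaces whose singular set is a single fold. If the rotation number of the fold is finite, the surface is Enneper's. If it is infinite, the surface is the helicoid, provided that its complement contains a proper arc lying in a spacelike wedge. They use this extra hypothesis to keep the blow-downs of the surface away from the light cone, and they left open whether it can be removed. That question is the simplest case of the following one.

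\begin{quote}
{\bf Problem.} {\em What are the conformal structure and the asymptotic behavior of a complete embedded maximal surface of finite topology with conelike singularities and folds?}
\end{quote}

Here completeness is meant in the weak sense of Umehara and Yamada \cite{uy}, and it holds for every proper surface. We will prove that such a surface is always proper, and that it is conformally a compact bordered Riemann surface minus finitely many points. At each of these points, either the Weierstrass data are meromorphic or, after a Lorentzian similarity, they take the form
$$g=e^{iz},\qquad \phi_3=(1+O(1/z))\,dz,\qquad z\to\infty,$$
so that the end is modeled on the helicoid (Theorem \ref{th:main}). No assumption is made on the curvature, the gradient or the position of the surface. In particular, the extra hypothesis in \cite{fl} is unnecessary (Theorem \ref{th:helicoid}).

The proof has three steps. In Section \ref{sec:type} we uniformize an end, using that a fold is concave for a natural flat metric. In Section \ref{sec:gauss} we show that the Gauss map of an embedded end with infinite rotation converges, along a curve, to a timelike direction at an almost optimal rate. In Section \ref{sec:finite} we see that this rate leaves room for only finitely many horizontal tangent planes on the end. Section \ref{sec:connected} treats surfaces with a single fold.\\

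Our results are the Lorentzian counterpart of the theory of embedded minimal surfaces of finite topology in $\R^3$, due to Collin \cite{collin}, Meeks and Rosenberg \cite{mr}, Colding and Minicozzi \cite{cy}, and Bernstein and Breiner \cite{bb}. We use none of those theorems, but we borrow two ideas from Colding and Minicozzi \cite{slits,multi}: the Harnack inequality for the separation between consecutive sheets, and the Cauchy formula on a slit annulus. The additional difficulty in $\Lo^3$ is that the Gauss map takes values in a noncompact space, so that the sheets could become lightlike at infinity. We deal with it by working in the conformal parameter of the end, where the Schwarz lemma gives Lorentz invariant estimates.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

We write $\U=\{z=x+iy:\ y>0\}$ and $\overline\U=\U\cup\R$.

\subsection{Maximal surfaces with mirror singularities}

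Let $M$ be a connected Riemann surface with boundary. Let $g$ be a holomorphic function and $\eta$ a nowhere vanishing holomorphic $1$-form on $M$, boundary included, with $|g|<1$ in the interior. If there are no real periods, then
\begin{equation}\label{eq:wei}
X=\re\int\Big(\frac i2(1-g^2),\ -\frac12(1+g^2),\ g\Big)\,\eta
\end{equation}
is a conformal maximal immersion of the interior of $M$, with Gauss map $g$ (see \cite{kob,uy}). We put $\phi_3=g\eta$, and we denote by $F=x_1+ix_2$ the vertical projection of $X$. Then
\begin{equation}\label{eq:proj}
dF=-\frac i2\big(\overline\eta+g^2\eta\big),\qquad dx_3=\re\phi_3,
\end{equation}
and the surface is locally the graph of a solution of \eqref{eq:max} with $|\nabla u|=2|g|/(1+|g|^2)$.

\begin{definition}
We say that $X$ is a maximal surface with {\em mirror singularities} if $|g|=1$ on $\partial M$ and each component of $\partial M$ is of one of the following types:
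\begin{enumerate}[(i)]
\item a {\em fold}, along which $\phi_3$ is real;
\item a {\em conelike singularity}, that is, a closed curve along which $\phi_3$ is purely imaginary and $g$ is injective.
\end{enumerate}
The surface is {\em complete} if the flat metric $|\eta|$ is complete. It is {\em embedded} if $X$ becomes injective after collapsing each curve of type (ii) to a point.
\end{definition}

The map $X$ is constant on a curve of type (ii), and the surface is a graph near the image point \cite{fls}. Along a fold we have $|dF|=|dx_3|=|\eta|$. Hence $x_3$ is strictly monotone there, and folds are noncompact. The surfaces all of whose boundary components are folds are the $^*$maximal surfaces of \cite{fl}. Since the Euclidean norm of $dX$ is at most $2|\eta|$, proper surfaces are complete.

For $|q|<1$, the data
\begin{equation}\label{eq:boost}
\widetilde g=\frac{g-q}{1-\overline qg},\qquad
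\widetilde\eta=\frac{(1-\overline qg)^2}{1-|q|^2}\,\eta=\frac{1-|q|^2}{(1+\overline q\widetilde g)^2}\,\eta
\end{equation}
describe the image of $X$ under a Lorentzian isometry. We call this a {\em change of frame}. It preserves all the notions above, and also the Hopf differential $\eta\,dg$.

The helicoid and Enneper's surface are given on $\overline\U$ by
$$(g,\phi_3)=(e^{iz},\,dz)\qquad\mbox{and}\qquad (g,\phi_3)=\Big(\frac{z-i}{z+i},\,(z^2+1)\,dz\Big).$$

\subsection{Ends}

We say that $M$ has {\em finite topology} if it is homeomorphic to a compact bordered surface minus finitely many points. An interior puncture gives an {\em annular end}. A boundary puncture gives a {\em folded end}. We represent a folded end by a closed subset $N\subset M$, homeomorphic to $\overline\U$, whose boundary is a smooth curve that runs along folds outside a compact arc. The two unbounded pieces of $\partial N$ are the {\em tails} of the end.

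Orient $\partial N$ so that $N$ lies on its left. Since $|g|<1$ inside, $\arg g$ has positive derivative along the tails. Its total increase is the {\em rotation} of the end, and its finiteness does not depend on the frame. By \eqref{eq:proj} it is also the total turning of the projection of the tails, as in \cite{fl}.

As $g\eta$ is real along the tails,\begin{equation}\label{eq:concave}
\kappa\,ds=-d\arg g<0\quad\mbox{on the tails},
\end{equation}
where $s$ and $\kappa$ are the arclength and the geodesic curvature of $\partial N$ for the flat metric $|\eta|$.

\begin{definition}
A folded end is {\em helicoidal} if, after an isometry and a homothety of $\Lo^3$, it can be conformally parameterized by a neighborhood of $\infty$ in $\overline\U$ in such a way that $g=e^{iz}$ and $\phi_3=f(z)\,dz$, where $f$ is holomorphic at $\infty$ and $f(\infty)=1$.
\end{definition}

\subsection{Conformal metrics and holomorphic functions}\label{sub:tools}

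We will use the following classical results.

{\em Huber's theorem} \cite{huber1,huber2}. Consider a complete conformal metric, locally of the form $e^v|dz|$ with $v$ a difference of subharmonic functions, and suppose that the measure $\Delta v$ has finite total variation. Then every annular end is conformally a punctured disc. If the surface is a topological plane, then it is conformally $\C$, and $v$ is the logarithmic potential of $\Delta v/2\pi$ plus a constant.

Let $N$ be a complete flat half-plane with $\int|\kappa|\,ds<\infty$. Applying the theorem to the double of $N$, we find that $N$ is conformally $\overline\U$, and that its metric $|e^\zeta dz|$, with $\zeta$ holomorphic, satisfies the Schwarz-Christoffel formula
\begin{equation}\label{eq:sc}
\zeta'(z)=\int_\R\frac{d\mu(t)}{z-t},\qquad d\mu=-\frac1\pi\,\kappa\,ds.
\end{equation}

{\em Herglotz functions} \cite{garnett}. A holomorphic function $H$ on $\U$ with $\im H\geq0$ has finite vertical limits almost everywhere on $\R$, and satisfies $|H'|\leq \im H/y$. It can be written as
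$$H(z)=c_0+az+\int_\R\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\sigma(t),$$
where $c_0\in\R$, $a\geq0$, $\sigma\geq0$ and $\int d\sigma/(1+t^2)<\infty$.

{\em Factorization} \cite{garnett}. Suppose that a folded end is conformally $\overline\U$. Then $g$ is bounded on $\overline\U$, and $|g|=1$ on $\R$ outside a compact interval. In that interval $g$ has at most finitely many zeros, all of finite order. Hence
$$g=e^{ibz}\,\mathcal B(z)\,g_0(z),$$
where $b\geq0$, the outer factor $g_0$ is holomorphic and nonzero at $\infty$, and $\mathcal B$ is a Blaschke product. The zeros $z_j$ of $\mathcal B$ have no finite accumulation point and satisfy $\sum\im z_j/(1+|z_j|^2)<\infty$. In particular,
\begin{align}
(\arg g)'(x)&=b+\sum_j\frac{2\im z_j}{|x-z_j|^2}+O(x^{-2}),\qquad |x|\to\infty,\label{eq:arg}\\
\log|g(iy)|&=-by+\sum_j\log\Big|\frac{z_j-iy}{z_j+iy}\Big|+O(1),\qquad y\to\infty.\label{eq:mod}
\end{align}

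{\em Phragm\'en-Lindel\"of} \cite{levin}. An entire function of exponential type zero with polynomial growth on a line is a polynomial.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The conformal type of a folded end}\label{sec:type}

Embeddedness is not used in this section. Our goal is to extend \eqref{eq:sc} to ends with infinite rotation.

\begin{proposition}\label{pro:type}
A complete folded end $N$ is conformally equivalent to $\overline\U$. Write $\eta=e^{\zeta}dz$ and $P=\zeta'$. Then
\begin{equation}\label{eq:P}
P(z)=c_0-az+\int_\R\Big(\frac1{z-t}+\frac t{1+t^2}\Big)d\mu(t),
\end{equation}
where $c_0\in\R$, $a\geq0$, and $\mu$ is a signed measure with continuous density and $\int d|\mu|/(1+t^2)<\infty$. On the tails, $\pi\,d\mu=d\arg g$. If the rotation is finite, then $a=0$.
\end{proposition}

\begin{proof}
For finite rotation this is \eqref{eq:sc}, so assume that the rotation is infinite. We work with the flat metric $|\eta|$. A primitive $h:N\to\C$ of $\eta$ is a local isometry. Let $c(s)$, $s\in\R$, be the arclength parameterization of $\partial N$, and fix $s_0$ such that $\kappa<0$ for $|s|\geq s_0$.

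For $T>s_0$, let $r_\pm$ be the straight rays tangent to $\partial N$ at $c(\pm T)$ and pointing in the direction of increasing $|s|$. They start into the interior of $N$. By completeness, they go on forever unless they hit $\partial N$.

Take $s_1\geq s_0$ with $\int_{-s_1}^{s_1}\kappa\,ds<0$, and let $D\subset N$ be a compact disc bounded by $c([-s_1,s_1])$ and a smooth arc $\beta$. Such discs exhaust $N$.

\begin{claim}\label{cl:rays}
If $T$ is large, then $r_+$ and $r_-$ are disjoint, and they miss $D\cup\partial N$ except at their initial points.
\end{claim}

Suppose that $r_+$ returns to $D\cup\partial N$, and consider the first point where it does so.

If this point is in $\partial N\setminus D$, then a segment of $r_+$ and an arc $c(I)$ bound a disc with two corners. The interval $I$ either misses $(-s_1,s_1)$ or contains it, so $\int_I\kappa\,ds<0$. But the Gauss-Bonnet formula gives $2\pi\leq\int_I\kappa\,ds+2\pi$, a contradiction.

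If the point is in $\beta$, then a segment of $r_+$, a subarc of $\beta$ and $c([s_1,T])$ bound a disc with three corners. Hence $\int_{s_1}^T\kappa\,ds$ is bounded below by a constant depending only on $\beta$. If $\int_0^\infty\kappa\,ds=-\infty$, this is false for large $T$. Otherwise, $h(c(s))$ has a limit tangent direction as $s\to+\infty$, and so $h(r_+)$ misses $h(D)$ for large $T$.

The same argument applies to $r_-$. Finally, if $r_+$ met $r_-$, then these rays and $c([-T,T])$ would bound a disc with one corner. This would give $\int_{-T}^T\kappa\,ds\geq\pi$, which is false. The claim is proved.\\

Let $N_T\subset N$ be the region bounded by $r_-\cup c([-T,T])\cup r_+$ that contains $D$. It is a complete flat half-plane to which \eqref{eq:sc} applies, and every compact subset of $N$ lies in $N_T$ for large $T$. Fix an interior point $p_0$, and let $\varphi_T:\overline\U\to N_T$ be the conformal equivalence with $\varphi_T(i)=p_0$. By the Carath\'eodory kernel theorem, along a sequence $T\to\infty$ these maps converge to a conformal equivalence $\varphi$ from $\U$ onto the interior of $N$. By Schwarz reflection, the inverse maps converge up to $\partial N$.

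For fixed $s>0$, the harmonic measures at $p_0$ of the arcs $c([s,s+1])$ and $c([-s-1,-s])$ in $N_T$ are bounded below as $T\to\infty$. These arcs separate $c([-s,s])$ from the end, so $\varphi_T^{-1}(c([-s,s]))$ stays bounded. Therefore $\varphi^{-1}(\partial N)$ is an open interval $J\subset\R$. Moreover, the negative parts of the measures in \eqref{eq:sc} for $N_T$ have uniformly bounded supports and masses. Passing to a subsequence, we obtain
\begin{equation}\label{eq:herg}
P(z)=-H(z)-\int_\R\frac{d\mu_-(t)}{z-t},
\end{equation}
where $H$ is a Herglotz function and $\mu_-$ is a finite positive measure with compact support.

Suppose that $J\neq\R$. Then $P$ has a finite vertical limit at some real point $x_0\notin\overline J$. So $\zeta$ is bounded on the segment from $x_0+i$ to $x_0$, and this segment is a divergent path of finite length in $N$. This contradicts completeness. Thus $J=\R$, and $\varphi$ extends to a conformal diffeomorphism from $\overline\U$ onto $N$.

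Formula \eqref{eq:P} now follows from \eqref{eq:herg}. As $P$ is continuous on $\overline\U$, we have $\pi\,d\mu=-\im P\,dx=-\kappa\,ds$, and \eqref{eq:concave} finishes the proof.
\end{proof}

From now on we identify a complete folded end with $\overline\U$ and write $\phi_3=f(z)\,dz$. The function $f=ge^\zeta$ is real on the tails, so it extends by reflection to a punctured neighborhood of $\infty$ in $\C$.

\begin{proposition}\label{pro:mero}
Suppose that $a=0$ and that $g$ has finitely many zeros in $N$. Then $e^{-ibz}g$ is holomorphic and nonzero at $\infty$, and
$$f(z)=c_1z^k\,(1+O(1/z))$$
for some $c_1\in\R\setminus\{0\}$ and $k\in\Z$. In particular, at a complete folded end with finite rotation both $g$ and $\eta$ are meromorphic.
\end{proposition}

\begin{proof}
The first assertion is clear from the factorization of $g$. By \eqref{eq:arg} the density of $\mu$ is bounded, so \eqref{eq:P} shows that $\im P$ is bounded on $\U$. The function $f'/f=P+g'/g$ is holomorphic in a punctured neighborhood of $\infty$ and real on the real axis, and its imaginary part is bounded. Hence it is holomorphic at $\infty$, and
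$$f=c_1z^ke^{c_2z}(1+O(1/z))$$
with $c_1,c_2$ real and $k\in\Z$. Both tails have infinite length for the metric $|\eta|=|f|\,dx$, so $c_2=0$.

If the rotation is finite, then $a=0$, and \eqref{eq:arg} shows that $b=0$ and that there are finitely many $z_j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Gauss map of an embedded end}\label{sec:gauss}

Throughout this section, $N\equiv\overline\U$ is a complete embedded folded end with infinite rotation. Let $S=\{\theta\leq\arg z\leq\pi-\theta\}$ be a sector with $0<\theta\leq\pi/4$. The measure $\mu$ is positive outside a compact set and has infinite mass. So \eqref{eq:P} and \eqref{eq:herg} give, as $z\to\infty$ in any such sector,
\begin{equation}\label{eq:sector}
-y\im P\to+\infty,\qquad |P'|\leq\frac{2|\im P|}{y},\qquad |P|=O(y).
\end{equation}
We put
$$n(z)=y\,|P(z)|.$$
This quantity tends to $\infty$ and is $O(y^2)$. Roughly speaking, it counts the sheets of the surface that lie within hyperbolic distance one of $z$. The letter $C$ will denote absolute constants.

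Our first result compares the Gauss map on consecutive sheets.

\begin{proposition}\label{pro:sheets}
There is $A>0$ with the following property. For every large $z\in S$ there are points $z^\pm$ such that
$$\big|P(z)(z^\pm-z)\mp2\pi i\big|\leq\frac C{n(z)},\qquad |g(z^\pm)-g(z)|\leq y^Ae^{-\re\zeta(z)}.$$
\end{proposition}

\begin{proof}
Fix a large point $z_0\in S$, and write $n=n(z_0)$, $q=g(z_0)$ and $\xi=P(z_0)(z-z_0)$. Make the change of frame \eqref{eq:boost}. For $|\xi|\leq20$, the Schwarz lemma on $\U$ gives $\widetilde g=O(1/n)$, and \eqref{eq:sector} gives
\begin{equation}\label{eq:zeta}
\zeta(z)=\zeta(z_0)+\xi+O(1/n).
\end{equation}
Here and below, the constants in $O(1/n)$ are absolute. Now translate $X(z_0)$ to the origin, rotate about the vertical axis, and divide by
$$\lambda=\frac{(1-|q|^2)\,e^{\re\zeta(z_0)}}{|P(z_0)|}.$$
We obtain a surface with data $\widetilde g=O(1/n)$ and $\widetilde\eta=e^\xi(1+O(1/n))\,d\xi$. By \eqref{eq:proj} and the Cauchy estimates, on $|\xi|\leq10$ this surface is $O(1/n)$-close in $C^3$ to the horizontal map
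$$\xi\longmapsto\Big(-\frac i2\big(\overline{e^\xi}-1\big),\ 0\Big)\in\C\times\R.$$

Consequently, the images of the discs $|\xi|<1$ and $|\xi\mp2\pi i|<1$ contain the graphs of solutions $u$ and $u^\pm$ of \eqref{eq:max} over the disc of radius $1/4$. Their $C^3$ norms are $O(1/n)$, and $u(0)=0$, $\nabla u(0)=0$. This has the following consequence.
\begin{quote}
$(\ast)$ Every timelike line through $X(z_0)$ meets the graph of $u^\pm$ exactly once. It does so at height $u^\pm(0)(1+O(1/n))$, at a point with $\xi=\pm2\pi i+O(1/n)$.
\end{quote}
Let $z_0^\pm$ be the point given by $(\ast)$ for the normal line. The first inequality of the proposition is then clear. The Lorentzian distance from $X(z_0)$ to $X(z_0^\pm)$ on the original surface is
$$d^\pm(z_0)=\lambda\,|u^\pm(0)|.$$

Since the end is embedded, $u^\pm-u$ has no zeros. It solves a linear uniformly elliptic equation whose coefficients are bounded in $C^2$. The Harnack inequality and the Schauder estimates \cite{gt} give $|\nabla u^\pm(0)|\leq C|u^\pm(0)|$, and hence $|\widetilde g(z_0^\pm)|\leq Cd^\pm(z_0)/\lambda$. Undoing the change of frame,
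$$|g(z_0^\pm)-g(z_0)|\leq2(1-|q|^2)\,|\widetilde g(z_0^\pm)|\leq C\,d^\pm(z_0)\,|P(z_0)|\,e^{-\re\zeta(z_0)}.$$
As $|P|=O(y)$, it only remains to prove the next claim.

\begin{claim}
The functions $d^\pm$ have at most polynomial growth in $S$.
\end{claim}

We treat $d^+$, the other case being identical. Use the frame in which $g(z_0)=0$. By the Schwarz lemma, $|g|\leq1/3$ on the disc $D=\{|z-z_0|<\frac12\im z_0\}$.

For $z\in D$, let $\tau(z)$ be the point obtained by applying $(\ast)$ at $z$ to the vertical line of this frame, with the sign $+$. (Here we use $(\ast)$ in a wider sector.) Then $F(\tau(z))=F(z)$, and $\tau$ is smooth by the implicit function theorem. By embeddedness, the function
$$w(z)=x_3(\tau(z))-x_3(z)$$
has no zeros. The vertical direction makes a bounded hyperbolic angle with the normal at $z$, so $(\ast)$ gives $C^{-1}d^+\leq|w|\leq Cd^+$ on $D$.

Locally, $w\circ F^{-1}$ is the difference of two solutions of \eqref{eq:max} with gradients at most $3/4$. It therefore solves an equation in divergence form with absolute ellipticity constants. By \eqref{eq:proj}, $F$ is a local diffeomorphism on $D$ with dilatation at most $5/4$. Since the dimension is two, $w$ itself solves such an equation on $D$ in the coordinate $z$. Moser's Harnack inequality \cite[Theorem 8.20]{gt} now yields
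$$d^+(z)\leq C\,d^+(z_0)\qquad\mbox{for }\ |z-z_0|<\tfrac14\im z_0.$$
Any large point $z\in S$ can be reached from a fixed one by a chain of $O(\log|z|)$ such discs. This proves the claim, and the proposition.
\end{proof}

So $g$ is almost $2\pi i$-periodic as a function of $\zeta$. A bounded periodic holomorphic function on a right half-plane approaches its limit like $e^{-\zeta}$. We now show that $g$ does the same, up to a polynomial factor. Put
$$\rho(y)=\re\zeta(iy),\qquad p(y)=y\rho'(y)=-y\im P(iy).$$
By \eqref{eq:sector}, $p(y)\to+\infty$. Thus $\rho$ is eventually increasing, and $e^{\rho}$ grows faster than any power of $y$.

\begin{proposition}\label{pro:gauss}
There exist $g_\infty\in\C$ with $|g_\infty|<1$, and $B>0$, such that for large $y$
$$|g(iy)-g_\infty|\leq y^Be^{-\rho(y)}.$$
\end{proposition}

\begin{proof}
Let $\delta>0$ be a small absolute constant, to be fixed later. The constants $C$ will not depend on it. Take $y$ large, and write
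$$n=n(iy),\qquad L=\delta\,p(y)\leq\delta n.$$

By \eqref{eq:sector}, on the disc $|z-iy|\leq4\delta y$ both $P$ and $\im P$ are equal to $1+O(\delta)$ times their values at $iy$. So $\zeta$ is injective on this disc, and its image contains the disc $\Delta$ of center $\zeta(iy)$ and radius $3\delta n$. We regard $g$ as a function $G$ on $\Delta$, that is, $G\circ\zeta=g$. Proposition \ref{pro:sheets} and \eqref{eq:zeta} assign to each $\omega\in\Delta$ at distance more than $10$ from $\partial\Delta$ two points $\omega^\pm$ with
\begin{equation}\label{eq:shift}
|\omega^\pm-\omega\mp2\pi i|\leq\frac Cn,\qquad |G(\omega^\pm)-G(\omega)|\leq(2y)^Ae^{-\re\omega}.
\end{equation}

For $|s|\leq L$, define $y_s$ by $\rho(y_s)=\rho(y)+s$. Then $|y_s-y|=(1+O(\delta))\,|s|\,y/p(y)$, and so
\begin{equation}\label{eq:ys}
y/2\leq y_{-L}\leq(1-\delta/2)\,y,\qquad y_L\leq2y,\qquad|\zeta(iy_s)-\zeta(iy)|\leq\tfrac32\,\delta n.
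\end{equation}
The quantity to be estimated is the oscillation
$$m(y)=\max\big\{|G(\omega)-g(iy)|:\ |\omega-\zeta(iy)|\leq10\big\}.$$

The curve $\zeta(iy_s)$ may be almost vertical, in which case the imaginary axis crosses many sheets while $\rho$ changes little. The next claim takes care of this.

\begin{claim}\label{cl:lateral}
If $|s|\leq L$, $|\omega-\zeta(iy)|\leq2\delta n$ and $|\re\omega-\rho(y_s)|\leq2$, then
$$|G(\omega)-g(iy_s)|\leq E(s):=m(y_s)+y^{A+3}e^{-\rho(y_s)}.$$
\end{claim}

Choose $j\in\Z$ such that the imaginary parts of $\omega+2\pi ij$ and $\zeta(iy_s)$ differ by at most $\pi$. By \eqref{eq:ys}, $|j|\leq\delta n$. Starting at $\omega$, apply $|j|$ times the map $\omega\mapsto\omega^+$ or the map $\omega\mapsto\omega^-$, according to the sign of $j$.

By \eqref{eq:shift}, the accumulated deviation from exact translations is at most $C\delta\leq1$. So all the points obtained lie within $2\delta n+10$ of the center of $\Delta$ and have real part at least $\rho(y_s)-3$. The last one is at distance less than $10$ from $\zeta(iy_s)$. Along the way, $G$ changes by at most
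$$\delta n\,(2y)^Ae^{3-\rho(y_s)}\leq y^{A+3}e^{-\rho(y_s)}.$$
The claim follows.

\begin{claim}\label{cl:cauchy}
The function $V=e^{\rho}m$ satisfies
$$V(y)\leq C\Big(V(y_{-L})+e^{-2L}V(y_L)+\frac1n\int_{-L}^Le^{-s-|s|}\,V(y_s)\,ds\Big)+y^{A+4}.$$
\end{claim}

Let $|\omega_0-\zeta(iy)|\leq10$, and consider the rectangle
$$\mathcal R=\{|\re\omega-\rho(y)|\leq L,\ |\im(\omega-\omega_0)|\leq\pi\}\subset\Delta.$$
The kernel $K(\omega)=e^\omega/(e^\omega-1)^2$ is $2\pi i$-periodic, with principal part $\omega^{-2}$ at $0$. Hence
$$G'(\omega_0)=\frac1{2\pi i}\int_{\partial\mathcal R}G(\omega)\,K(\omega-\omega_0)\,d\omega.$$
At a point of $\partial\mathcal R$ with $\re\omega=\rho(y)+s$ we have $|K(\omega-\omega_0)|\leq Ce^{-|s|}$.

The integral of the kernel over each vertical side is zero, so on these sides we may subtract a constant from $G$. By Claim \ref{cl:lateral}, they contribute at most $Ce^{-L}(E(-L)+E(L))$.

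The two horizontal sides combine into an integral of the jump $G(\omega+2\pi i)-G(\omega)$ over the lower one. Claim \ref{cl:lateral} and the Cauchy estimate give $|G'|\leq CE(s)$ on the unit disc centered at $\omega+2\pi i$. Passing through $\omega^+$ and using \eqref{eq:shift}, we get
$$|G(\omega+2\pi i)-G(\omega)|\leq(2y)^Ae^{-\rho(y_s)}+\frac{CE(s)}n.$$
Altogether,
$$m(y)\leq Ce^{-L}\big(E(-L)+E(L)\big)+C\int_{-L}^Le^{-|s|}\Big((2y)^Ae^{-\rho(y_s)}+\frac{E(s)}n\Big)ds.$$
Multiplying by $e^{\rho(y)}=e^{\rho(y_s)-s}$ and using $L\leq n=O(y^2)$, we obtain the claim.\\

Let $C_1$ be the constant in Claim \ref{cl:cauchy}. Fix $\delta$ with $C_1\delta\leq1/8$, and then $B_1\geq A+4$ with $C_1(1-\delta/2)^{B_1}\leq1/8$. For $T\in\R$ and a large number $Y$, put
$$W(y)=y^{B_1}\exp\Big(\frac32\max\{\rho(y)-T,\,0\}\Big),\qquad \Lambda=\sup_{y\geq Y/2}\frac{V(y)}{W(y)}.$$
The supremum is finite, because $V\leq2e^\rho$. By \eqref{eq:ys},
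$$W(y_{-L})\leq(1-\delta/2)^{B_1}W(y),\qquad
W(y_s)\leq\begin{cases}W(y)&\mbox{if }s\leq0,\\ 2^{B_1}e^{3s/2}\,W(y)&\mbox{if }s\geq0.\end{cases}$$
Hence, for $y\geq Y$, Claim \ref{cl:cauchy} gives
$$\frac{V(y)}{W(y)}\leq C_1\Lambda\Big((1-\delta/2)^{B_1}+2^{B_1}e^{-L/2}+\delta+\frac{2^{B_1+1}}n\Big)+1\leq\frac\Lambda2+1,$$
provided that $Y$ is large enough. This choice of $Y$ does not depend on $T$. On the interval $[Y/2,Y]$, the quotient $V/W$ is also bounded independently of $T$. Therefore so is $\Lambda$, and letting $T\to\infty$ we conclude that $V(y)=O(y^{B_1})$.

By the Cauchy estimate,
$$|g'(iy)|\leq|P(iy)|\,m(y)=O\big(y^{B_1+1}e^{-\rho(y)}\big).$$
Since $p(y)\to\infty$, we can integrate this bound from $y$ to $\infty$. We find that $g(iy)$ has a limit $g_\infty$, and that $|g(iy)-g_\infty|\leq y^{B_1+2}e^{-\rho(y)}$ for large $y$. In particular, $|g(iy)-g_\infty|=o(1/y)$. On the other hand, the Schwarz lemma shows that $y\,(1-|g(iy)|)$ is bounded away from zero for $y\geq1$. Thus $|g_\infty|<1$.
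\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Surfaces of finite topology}\label{sec:finite}

We can now determine the ends with infinite rotation.

\begin{theorem}\label{th:end}
A complete embedded folded end with infinite rotation is helicoidal.
\end{theorem}

\begin{proof}
Make the change of frame \eqref{eq:boost} with $q=g_\infty$. The new third form is
$$\frac{(g-g_\infty)(1-\overline{g_\infty}\,g)}{1-|g_\infty|^2}\,e^\zeta\,dz,$$
so Proposition \ref{pro:gauss} shows that, in the new frame,
\begin{equation}\label{eq:poly}
|f(iy)|=O(y^B).
\end{equation}
From now on all the data refer to this frame. The conformal parameter in Proposition \ref{pro:type} is unique up to a real affine map, and such a map preserves the form of \eqref{eq:P}. So we may keep the same parameter $z$.

\begin{claim}
As $y\to\infty$,
\begin{equation}\label{eq:logf}
\log|f(iy)|=\frac a2\,y^2+\sum_j\log\Big|1+\frac{y^2}{z_j^2}\Big|+O(\log y).
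\end{equation}
\end{claim}

Integrating $\rho'(y)=-\im P(iy)$ with the help of \eqref{eq:P}, we get
$$\rho(y)=\rho(0)+\frac a2\,y^2+\frac12\int_\R\log\Big(1+\frac{y^2}{t^2}\Big)d\mu(t).$$
By \eqref{eq:arg}, $\mu=\frac b\pi\,dt+2\sum_j\sigma_j+\mu_0$. Here $\sigma_j$ is the harmonic measure of $\U$ at $z_j$, and $\mu_0$ has a continuous density that is $O(t^{-2})$.

The measure $\mu_0$ contributes $O(\log y)$ to $\rho(y)$, and $\frac b\pi\,dt$ contributes $by$. As $\frac12\log(1+y^2/t^2)=\log|t+iy|-\log|t|$, each measure $2\sigma_j$ contributes $2\log|z_j+iy|-2\log|z_j|$. Adding \eqref{eq:mod} and using $f=ge^\zeta$, we obtain \eqref{eq:logf}.

\begin{claim}
We have $a=0$, and $g$ has finitely many zeros.
\end{claim}

Let $Z_1$ be the set of zeros $z_j$ with $|\re z_j|<\im z_j$, and let $Z_2$ be the set of the remaining ones, counted with multiplicity. If $z_j\in Z_2$, then $\re(z_j^{-2})\geq0$, so its term in \eqref{eq:logf} is nonnegative.

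The Blaschke condition gives $\sum_{Z_1}1/|z_j|<\infty$. Hence $\prod_{Z_1}(1-z^2/z_j^2)$ is an even entire function of exponential type zero. By \eqref{eq:poly} and \eqref{eq:logf}, it has polynomial growth on the imaginary axis. So it is a polynomial, and $Z_1$ is finite.

It follows that all the terms of the sum in \eqref{eq:logf} are nonnegative for large $y$. Each of them is asymptotic to $2\log y$. By \eqref{eq:poly}, there are only finitely many of them, and $a=0$. This proves the claim.\\

Proposition \ref{pro:mero} now gives $f=c_1z^k(1+O(1/z))$. As the rotation is infinite, \eqref{eq:arg} forces $b>0$, and so
$$P=\frac{f'}f-\frac{g'}g=-ib+O(1/z).$$

Let us see that $k=0$. For large $z\in S$, let $\tau(z)$ be the point given by $(\ast)$ for the vertical line through $X(z)$, with the sign $+$. Then $\tau(z)=z-2\pi/b+O(1/|z|)$, and
$$x_3(\tau(z))-x_3(z)=\re\int_z^{\tau(z)}f\,dz=-\frac{2\pi c_1}b\,\re(z^k)+O(|z|^{k-1}).$$
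The left-hand side is continuous and, by embeddedness, has no zeros. If $k\neq0$, the right-hand side changes sign on all large circular arcs in $S$, provided that the sector is wide enough. Hence $k=0$.

Finally, $g=e^{ibz}g_1$, where $g_1$ is holomorphic at $\infty$ and has modulus one on the tails. In the parameter $bz-i\log g_1$, and after replacing $X$ by $(b/c_1)X$, the data have the required form.
\end{proof}

\begin{theorem}\label{th:main}
Let $X:M\to\Lo^3$ be a complete embedded maximal surface with mirror singularities and finite topology. Then:
\begin{enumerate}[(i)]
\item $M$ is conformally a compact bordered Riemann surface $\overline M$ minus finitely many points.
\item Each end either is helicoidal, or has the property that $g$ and $\eta$ extend meromorphically to the puncture. In particular, the Hopf differential is meromorphic on $\overline M$.
\item $X$ is proper.
\end{enumerate}
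\end{theorem}

\begin{proof}
We examine the three possible kinds of end.

{\em Annular ends.} The metric $|\eta|$ is flat and complete, so the end is conformally a punctured disc by Huber's theorem, and $\eta$ has a pole at the puncture \cite[Lemma 9.6]{oss}. The bounded function $g$ extends holomorphically, and after a change of frame it vanishes at the puncture. If the pole of $\eta$ were simple, then $F$ would have a period by \eqref{eq:proj}. So the pole has order at least two, and $|F|\to\infty$.

{\em Folded ends with finite rotation.} Statements (i) and (ii) follow from Propositions \ref{pro:type} and \ref{pro:mero}. The function $g$ maps a half-disc around the puncture into the unit disc, and its diameter into the unit circle. So $g$ is unbranched at the puncture. After a rotation, we can choose the local parameter so that $g=(z-i)/(z+i)$ and the puncture is $z=\infty$.

Then $\eta=(z+i)^2\psi\,dz$, where $\psi=c\,z^l(1+O(1/z))$ is real on the real axis. Completeness gives $l\geq-3$. By \eqref{eq:wei}, both $\re\int z^2\psi\,dz$ and $\re\int z\psi\,dz$ are affine functions of $X$. If $l=-3$ or $l=-2$, one of them is asymptotic to $c\log|z|$. If $l\geq-1$, their leading terms are nonzero multiples of $\re z^{l+3}$ and $\re z^{l+2}$, which do not vanish on a common ray. In all cases $X\to\infty$.

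{\em Folded ends with infinite rotation.} They are helicoidal by Theorem \ref{th:end}, and $\eta\,dg=if\,dz^2$ is meromorphic at $\infty$. Moreover, $x_3=\re z+O(\log|z|)$. So along a divergent sequence on which $x_3$ is bounded we have $\re z=O(\log|z|)$. For such a sequence, \eqref{eq:proj} gives $|F|\sim\frac12e^{\im z}\to\infty$.
\end{proof}

\begin{remark}
Embeddedness cannot be dropped. Let
$$Q(z)=\prod_{j\geq1}(1-iz/2^j),\qquad g=\frac{\overline{Q(\overline z)}}{Q(z)},\qquad\eta=Q^2dz.$$
Since $|Q|\geq1$ on $\overline\U$, these data define a complete maximal surface bounded by one fold. On the real axis its Hopf differential has modulus $|Q|^2(\arg g)'$, which grows faster than any polynomial. So conclusion (ii) fails.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maximal surfaces with a single fold}\label{sec:connected}

For proper surfaces with one fold, the topological hypothesis of Theorem \ref{th:main} holds automatically.

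\begin{proposition}\label{pro:top}
Let $X:M\to\Lo^3$ be a properly embedded maximal surface with mirror singularities, having exactly one fold and finitely many conelike singularities. Then $X(M)$ is homeomorphic to $\overline\U$. In particular, $M$ has finite topology and exactly one end.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the image of the fold. Near a point of the fold we can write $X=\re\gamma(z)$, where $\gamma$ is holomorphic and real on the real axis. Then
$$X(x+iy)=\gamma(x)-\frac{y^2}2\,\gamma''(x)+O(y^4)$$
is an analytic function of $(x,y^2)$. The projection of $\Gamma$ has nonzero curvature, because $\arg g$ has positive derivative. Hence the vertical projection of $X(M)$ is a local homeomorphism up to $\Gamma$, and near $\Gamma$ its image lies on the outer side of this locally convex curve.

Give $X(M)$ the flat metric pulled back by the vertical projection. It is complete, since $|dx_3|\leq|dF|$ and $X$ is proper.

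No straight segment can join two points of $\Gamma$ through the interior. Indeed, along such a segment we would have $|\Delta x_3|<|\Delta F|$. But along the arc of $\Gamma$ with the same endpoints, $|\Delta x_3|$ is the length of the projected arc, which is at least $|\Delta F|$.

Thus the normal rays issuing from $\Gamma$ are defined for all time and never return to $\Gamma$. They define a map $\Gamma\times[0,\infty)\to X(M)$. This map is a local isometry for the complete metric $(1+r|\kappa(s)|)^2ds^2+dr^2$, where $\kappa$ now denotes the curvature of the projection of $\Gamma$. It takes the boundary to the boundary and the interior to the interior. So it is a covering map. It has one sheet over $\Gamma$, and hence it is a homeomorphism.
\end{proof}

\begin{theorem}\label{th:helicoid}
Let $X:M\to\Lo^3$ be an embedded maximal surface with mirror singularities such that $\partial M$ is a single fold. Assume either that $X$ is proper, or that it is complete and has finite topology. Then, up to isometries and homotheties of $\Lo^3$, the surface is the Lorentzian helicoid or the Lorentzian Enneper surface.
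\end{theorem}

\begin{proof}
By Theorem \ref{th:main} and Proposition \ref{pro:top}, under either assumption $X$ is proper and $M$ is conformally $\overline\U$.

Suppose that the rotation is finite. Theorem I of \cite{fl} states that Enneper's surface is the only properly embedded $^*$maximal surface with connected boundary of finite rotation number, so we are done.

Suppose that the rotation is infinite. By Theorem \ref{th:end}, in a suitable frame both $\phi_3$ and $dg/g$ have a double pole at $\infty$. By reflection, $\phi_3=f\,dz$ with $f$ entire, so $f$ is a nonzero real constant. Since $\phi_3=g\eta$, the function $g$ has no zeros. Then $g'/g$ also extends by reflection to an entire function that is bounded at $\infty$, and so $g=e^{i(bz+b_0)}$ with $b>0$ and $b_0\in\R$. These are the Weierstrass data of the helicoid.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
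\end{document}
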